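# Sharp noise growth for large deviations of stochastic reaction–diffusion equations on ℝ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Shang and Zhai proved the Freidlin–Wentzell large deviation principle (LDP) for the stochastic heat equation on ℝ with a drift of order $u\log|u|$ and a bounded Lipschitz coefficient $\sigma$ multiplying space-time white noise. We prove it for $|\sigma(u)|\lesssim |u|(\log|u|)^{3/4}$ and all tempered initial data, allowing also polynomially dissipative drifts. For bounded data, an Osgood-type condition suffices, which for regular $\sigma$ reads $\int^\infty r^{1/3}|\sigma(r)|^{-4/3}dr=\infty$. Both conditions are sharp. We also prove well-posedness for every locally Lipschitz $\sigma$ of growth order below $3/2$.

## 1. Introduction

Fix $T>0$. For $\varepsilon\in(0,1]$ consider
$$\partial_tu=\tfrac12\partial_x^2u+b(u)+\sqrt\varepsilon\,\sigma(u)\dot W\quad\text{on }[0,T]\times\mathbb R,\qquad u(0)=u_0, \tag{1}$$
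where $W$ is space-time white noise.

For a function $f$ of $x$ or of $(t,x)$, put $\|f\|_\lambda=\sup|f|e^{-\lambda|x|}$. The spaces $C_{tem}$ and $\mathcal E=C([0,T],C_{tem})$ consist of the continuous functions on $\mathbb R$ and on $[0,T]\times\mathbb R$ for which all the norms $\|\cdot\|_\lambda$, $\lambda>0$, are finite. These norms define their topologies.

Write $|\cdot|_p$ for $L^p$ norms, $\langle\cdot,\cdot\rangle$ for the pairing in $x$, and $\mathcal L=\partial_t-\frac12\partial_x^2$. Let $p_t$ and $P_t$ be the heat kernel and semigroup, and set
$$\mathcal GF(t)=\int_0^tP_{t-s}F(s)\,ds,\qquad Z[S](t,x)=\int_0^t\!\!\int p_{t-s}(x-y)S(s,y)\,W(ds,dy).$$

A *solution* is an adapted process with paths in $\mathcal E$, on some filtered probability space carrying $W$, that satisfies (1) against test functions in $C_c^\infty$. For coefficients of polynomial growth, testing against the heat kernel as in [Sh] shows that this is equivalent to $u=Pu_0+\mathcal Gb(u)+\sqrt\varepsilon Z[\sigma(u)]$.

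The skeleton equation and the rate function on $\mathcal E$ are
$$\mathcal Lf=b(f)+\sigma(f)h,\qquad f(0)=u_0, \tag{2}$$
$$I(f)=\inf\{\tfrac12|h|_2^2:\ h\in L^2([0,T]\times\mathbb R),\ f\text{ solves (2)}\}.$$
We say that *the LDP holds* if $I$ has compact level sets and every family of solutions $(u^\varepsilon)$ satisfies, for all Borel $\Gamma\subset\mathcal E$,
$$-\inf_{\Gamma^\circ}I\le\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(u^\varepsilon\in\Gamma)\le\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(u^\varepsilon\in\Gamma)\le-\inf_{\bar\Gamma}I .$$

### 1.1 Previous results

Li, Shang and Zhai [LSZ] proved the LDP for $u_0\in C_{tem}$ in two cases. In the first, $b$ and $\sigma$ are globally Lipschitz. In the second, $\sigma$ is bounded and globally Lipschitz, and
$$|b(r)-b(r')|\le C|r-r'|\Big(1+\log_+\tfrac1{|r-r'|}+\log_+(|r|\vee|r'|)\Big).$$
Well-posedness in these two cases is due to Shiga [Sh] and to Shang and Zhang [SZ].

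Zhang and Qian [ZQ] obtained an LDP in local Hölder spaces under the hypotheses of Foondun, Khoshnevisan and Nualart [FKN]. There the data are bounded and the coefficients are locally Lipschitz with linear growth. The Lipschitz constant of $\sigma$ on $[-e^n,e^n]$ must be $o(n^{3/8})$, or $o(e^{n/2})$ if $\sigma$ is bounded, and there is a related restriction on $b$.

The uniform LDPs on bounded domains in [CR, Sa1, ST] assume that $\sigma$ is Lipschitz. Wang [W] allows superlinear noise in an $L^2$ framework with a dissipative drift. I know of no LDP for (1) with superlinear $\sigma$.

More is known about non-explosion:

- On an interval, [DKZ] allows $b=O(r\log r)$ and $\sigma=o(r\log^{1/4}r)$.
- Mueller [M1, M2] identified $3/2$ as the critical power for $\sigma$. Salins [Sa2] added superlinear drifts on a bounded domain.
- On the whole space, [CFHS] treats Osgood-type coefficients vanishing at zero, with data in $L^p\cap L^\infty$. The paper [Sa3] treats Osgood drifts with slowly growing data.

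Well-posedness on $\mathbb R$ for arbitrary locally Lipschitz coefficients of linear growth is described in [FKN] as a long-standing problem.

### 1.2 New results

Let $\ell(r)=\log(e+|r|)$. **Throughout**, $b$ and $\sigma$ are continuous, and for some $C_0>0$, $m_0\ge2$ and $\gamma\in(1,\frac32)$,
$$|b(r)|\le C_0(1+|r|)^{m_0},\quad \operatorname{sgn}(r)b(r)\le C_0(1+|r|)\ell(r),\quad|\sigma(r)|\le C_0(1+|r|)^\gamma. \tag{G}$$
We use two further growth conditions, the first of which implies the second:
$$|\sigma(r)|\le C_0(1+|r|)\ell(r)^{3/4}; \tag{S}$$
$$\sum_{n\ge1}s_n^{-4/3}=\infty,\qquad\text{where } s_n=1+\max_{|r|\le e^n}\frac{|\sigma(r)|}{1+|r|}. \tag{O}$$
For $r>r'$ put $\Lambda=\ell(|r|+|r'|)^2+\log_+\frac1{r-r'}$. The continuity conditions are
$$b(r)-b(r')\le C(r-r')\Lambda; \tag{Lb}$$
$$|\sigma(r)-\sigma(r')|\le C(r-r')\Lambda^{3/4}. \tag{Ls}$$
They hold *locally* if they hold on each bounded set, with $C$ depending on the set. This is true of all locally Lipschitz coefficients.

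**Theorem 1.** Assume (S), (Lb) and (Ls). Then the LDP holds for every $u_0\in C_{tem}$. If $u_0$ is bounded, (Lb) and (Ls) need only hold locally.

**Theorem 2.** Assume (O) and (Lb), and let $\sigma$ be locally Lipschitz. Then the LDP holds for every bounded continuous $u_0$.

**Theorem 3 (sharpness).** Let $b=0$ and $\underline s_n=\inf_{r\ge e^n}|\sigma(r)|/r$. For any family of solutions, put
$$\Xi=\inf_{K>0}\ \liminf_{\varepsilon\to0}\ \varepsilon\log\mathbb P(\|u^\varepsilon\|_{1/2}\ge K).$$

- (a) If $\sum_{n\ge n_0}\underline s_n^{-4/3}<\infty$ for some $n_0$, then $\Xi>-\infty$ for every sufficiently large constant $u_0$.
- (b) If $\limsup_n n^{-3/4}\underline s_n=\infty$, then $\Xi=0$ for some $u_0\in C_{tem}$.

In both cases $(u^\varepsilon)$ satisfies no LDP with a good rate function, and the upper bound with $I$ is false.

**Theorem 4 (well-posedness).** Under (G), equation (1) has a solution for every $u_0\in C_{tem}$. If also (Lb) holds and $\sigma$ is locally Lipschitz, the solution is probabilistically strong and pathwise unique.

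**Corollary.** Let $b=0$. Let $\sigma$ be locally Lipschitz, with $|\sigma|$ even and $|\sigma(r)|/r$ positive and nondecreasing for large $r$.

1. The LDP holds for all bounded continuous $u_0$ **if and only if** $\int^\infty r^{1/3}|\sigma(r)|^{-4/3}dr=\infty$.
2. Under (Ls), it holds for all $u_0\in C_{tem}$ **if and only if** $\sigma(r)=O(r\log^{3/4}r)$.

The corollary follows from Theorems 1–3, since here $s_n\asymp\underline s_n=e^{-n}|\sigma(e^n)|$ for large $n$.

Theorem 1 contains both cases of [LSZ]. It also covers $b(r)=r\log|r|$ and $b(r)=r-r^3$, with $\sigma(r)=r\ell(r)^\theta$ for $0\le\theta\le\frac34$. For $b=0$ and $\theta>\frac34$, the equation is globally well posed but the LDP fails. For $b=0$ and $\sigma(r)=r\,[\ell(r)\ell(\ell(r))]^{3/4}$, the LDP holds for all bounded data but not for all tempered data.

For autonomous coefficients and continuous data, Theorem 1 removes both the linear growth assumption and the restrictions on Lipschitz constants in [ZQ]. Theorem 4 settles the problem in [FKN] as far as $\sigma$ is concerned. It still requires (Lb) of the drift.

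### 1.3 Method

We control the supremum of the solution by its local masses, following Mueller's idea [M1]. The main new tool is a quadratic functional whose moments of order about $1/\varepsilon$ can be bounded under (S). It appears in Step 4 of Proposition 4.

Several other ingredients adapt known ideas. Itô's formula for positive parts comes from comparison theorems [DP], and weighted $L^1$ estimates based on comparison appear in [SZZ]. Strong damping of a stochastic convolution is used in [CF]. The passage from exponential tightness to the LDP follows the martingale method of [DG].

We write $\omega(x)=\sqrt{1+x^2}$. A *cutoff* of an interval $J$ is a function $\chi\in C_c^\infty(J)$ with $0\le\chi\le1$, equal to $1$ at points of $J$ at distance at least $1$ from its ends, and with $|\chi'|+|\chi''|$ bounded by an absolute constant. An inequality between stochastic differentials means that the difference of the two sides is a monotone process.

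## 2. Three lemmas

Fix
$$\eta=\tfrac14\big(\tfrac32-\gamma\big)\in(0,\tfrac18),\qquad\alpha=\tfrac12-\eta,\qquad\nu=\eta/100 .$$
For $Z$ with $Z(0,\cdot)=0$, put
$$[Z]_a=\sup\frac{|Z(t,x)-Z(s,y)|}{d^{\alpha}\,e^{a(|x|\vee|y|)}},\qquad d=|t-s|^{1/2}+|x-y|.$$
Then $\|Z\|_a\le T^{\alpha/2}[Z]_a$.

**Lemma 1.** Let $0\le a<a'$, and let $S$ be predictable with $|S(t,x)|\le e^{a|x|}$. Then $[\mathcal GS]_{a'}\le C$ and $\mathbb P([Z[S]]_{a'}>r)\le Ce^{-r^2/C}$, where $C=C(a,a',\alpha,T)$.

*Proof.* Put $q(r,z)=p_{t-r}(x-z)-p_{s-r}(y-z)$, with $p_r=0$ for $r\le0$. The standard estimate is $\iint q^2\le Cd$. For $x,y\in[j-1,j+2]$ and any fixed $c$, we also have $\iint q^2e^{c|z-j|}\le C$. By Hölder's inequality,
$$\iint q^2e^{c|z-j|}\le Cd^{2\alpha'}\qquad\text{for fixed }\alpha'\in(\alpha,\tfrac12).$$
Cauchy–Schwarz, with $c=2a+2$, now bounds the increments of $\mathcal GS$ on this strip by $Ce^{a|j|}d^{\alpha'}$.

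By the exponential martingale inequality, the increments of $Z[S]$ on the strip are sub-Gaussian with variance parameter $Ce^{2a|j|}d^{2\alpha'}$. By chaining, the $\alpha$-Hölder constant on the strip exceeds $re^{a|j|}$ with probability at most $Ce^{-r^2/C}$. Replace $r$ by $re^{(a'-a)|j|}$ and sum over $j\in\mathbb Z$. For pairs with $|x-y|>1$, compare both values with the value zero at time $0$. ∎

**Lemma 2.** (a) Let $0<a\le1\le\kappa$, and put $Z_\kappa(t)=Z(t)-\kappa\int_0^te^{-\kappa(t-s)}P_{t-s}Z(s)\,ds$. Then
$$\mathcal LZ_\kappa=\mathcal LZ-\kappa Z_\kappa,\qquad |Z_\kappa(t,x)|\le C_T\,\kappa^{-\alpha/2}[Z]_a\,e^{a|x|}.$$

(b) Let $u,Y\in\mathcal E$, $Y(0)=0$ and $\kappa\ge0$. Suppose that $(\mathcal L+\kappa)(u-Y)=B+\kappa u$ up to time $t$, where $B$ is locally bounded and $\operatorname{sgn}(u)B\le C_0(1+|u|)\ell(u)$. Suppose also that $|Y|\le\zeta(x):=\zeta_0\cosh(ax)$ up to time $t$, with $a^2\le2\kappa$. Then
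$$|u(t)|\le2\zeta+P_t|u(0)|+\int_0^te^{-\kappa(t-s)}P_{t-s}\big[\kappa|u|+C_0(1+|u|)\ell(u)\big](s)\,ds .$$

*Proof.* (a) The identity follows from $(\mathcal L+\kappa)(Z-Z_\kappa)=\kappa Z$. The bound follows from
$$Z_\kappa(t,x)=e^{-\kappa t}Z(t,x)+\kappa\int_0^t\!\!\int e^{-\kappa r}p_r(x-y)\big(Z(t,x)-Z(t-r,y)\big)\,dy\,dr .$$

(b) Let $w=u-Y-\zeta$. Since $(\mathcal L+\kappa)\zeta\ge0$, Kato's inequality gives $(\mathcal L+\kappa)w_+\le1_{\{w>0\}}(B+\kappa u)$. On $\{w>0\}$ we have $u>0$, so the right side is at most the bracket in the statement. Test against the heat kernel and use $u\le w_++2\zeta$. Then repeat for $-u$. ∎

**Lemma 3 (local Kato inequality).** Let $J$ be a bounded open interval and $\tau\le T$ a stopping time. Let $v$ be continuous and adapted, and suppose that
$$dv=(\tfrac12v''+f)\,dt+g\,dW$$
weakly on $[0,\tau]\times J$. Assume that there $f,g$ are predictable and bounded, and $|g|\le c_0|v|$ for a constant $c_0$. Then for $0\le\psi\in C_c^\infty(J)$, on $[0,\tau]$,
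$$d\langle v_+,\psi\rangle\le\big(\tfrac12\langle v_+,\psi''\rangle+\langle f_+1_{\{v\ge0\}},\psi\rangle\big)dt+\int\psi\,g1_{\{v>0\}}\,W(dt,dx). \tag{3}$$

*Proof. Special case.* Replace the assumptions on $g$ by these: $\mathbb E\int_0^\tau\!\int_J g^2<\infty$, and $g=0$ wherever $|v|\le\beta$, for some $\beta>0$.

Let $\varrho_n\ge0$ be an even mollifier supported in $[-\frac1n,\frac1n]$, and put $v_n=\varrho_n*v$. Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,0]$ and $\Theta'=1$ on $[\beta',\infty)$, where $0<\beta'\le\beta/2$. Apply Itô's formula to $\Theta(v_n(t,x))$ for $x\in\operatorname{supp}\psi$. The correction term is
$$\tfrac12\Theta''(v_n(t,x))\int\varrho_n(x-y)^2g(t,y)^2dy .$$
By uniform continuity of $v$, almost surely for all large $n$ the inequality $|v_n(t,x)|\le\beta/2$ forces $|v(t,y)|\le\beta$ for $|y-x|\le1/n$. The correction term then vanishes identically.

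Use $\Theta'(v_n)v_n''\le\Theta(v_n)''$ and integrate against $\psi$. Let $n\to\infty$ and then $\beta'\to0$. The stochastic integrals converge in $L^2$, uniformly in time, and (3) follows.

*General case.* Put $a=(g/v)1_{\{v\ne0\}}$ on $(0,\tau]\times J$, and $a=0$ elsewhere. Let $\theta_\beta(r)=\operatorname{sgn}(r)(|r|-\beta)_+$, and solve
$$y=Z\big[a\,(\theta_\beta(v+y)-v)\big].$$
The integrand is $c_0$-Lipschitz in $y$ and bounded by $c_0(|y|+\beta)$. Picard iteration and Gronwall's lemma give a solution with $\sup_{t,x}\mathbb E|y|^q\le C_q\beta^q$ for all $q\ge2$. By Kolmogorov's criterion, $y$ is continuous and tends to $0$ locally uniformly in probability as $\beta\to0$.

On $[0,\tau]\times J$, the process $v^\beta=v+y$ has drift term $f$ and noise coefficient $a\theta_\beta(v^\beta)$. So the special case applies to it. Let $\beta\to0$ along a sequence on which $y\to0$ almost surely. Then
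$$\limsup1_{\{v^\beta\ge0\}}\le1_{\{v\ge0\}},\qquad a\theta_\beta(v^\beta)1_{\{v^\beta>0\}}=a(v^\beta-\beta)_+\to g1_{\{v>0\}},$$
the latter uniformly on $[0,\tau]\times J$. This gives (3). ∎

Note that $c_0$ does not appear in (3).

## 3. The a priori estimate

Call an adapted process $u$ with paths in $\mathcal E$ *admissible* if
$$u=Pu(0)+\mathcal GB+\sqrt\varepsilon Z[S],$$
where $B,S$ are predictable and (G) holds with $(u,B,S)$ in place of $(r,b(r),\sigma(r))$. Call it *critical* if (S) also holds in this sense. Both properties survive a deterministic time shift and conditioning on an initial event. The constants in this section do not depend on the process or on $\varepsilon$.

**Proposition 4.** For every $L\ge1$ there is $\delta_L\in(0,T]$ with the following property. For each $\lambda\in(0,\frac14]$ there is $k_*$ such that, if
$$k(x)=k_0+\lambda|x|,\qquad k_0\ge k_*,\qquad\delta\le\delta_L,$$
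and $u$ is admissible on $[0,\delta]$ with $|u(0)|\le e^{\nu k}$, then
$$\mathbb P\Big(\sup_{[0,\delta]\times\mathbb R}|u|e^{-k}\ge1\Big)\le e^{-\eta k_0/8}.$$
If $u$ is critical, the right side can be multiplied by $e^{-\eta L/(4\varepsilon)}$.

*Proof.* Here $C$ depends only on $T,C_0,m_0,\gamma$. We take $k_0$ large, depending also on $L$ and $\lambda$. Let $\tau$ be the first time that $\sup_x|u|e^{-k}=1$, capped at $\delta$. Put
$$Z^0=\sqrt\varepsilon Z[S1_{\{|u|\le2\}}],\qquad Z^1=\sqrt\varepsilon Z[S1_{\{t\le\tau\}}],$$
$$\Omega_0=\big\{[Z^0]_{\nu\lambda}\le e^{\nu k_0},\ \ [Z^1]_{(\gamma+\eta)\lambda}\le e^{(\gamma+\eta)k_0}\big\}.$$
The two integrands are bounded by $C$ and by $Ce^{\gamma k(x)}$. Lemma 1 therefore gives
$$\mathbb P(\Omega_0^c)\le C_\lambda\exp\big(-e^{2\nu k_0}/(C_\lambda\varepsilon)\big)\le e^{-k_0-L/\varepsilon}. \tag{4}$$
For $j\in\mathbb Z$ let
$$A_j^\pm=\Big\{\int_j^{j+1}u_\pm(t,y)\,dy>\tfrac12e^{\eta k(j)}\text{ for some }t\le\tau\Big\}.$$

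**Step 1: small masses give a small supremum.** Suppose that $\Omega_0$ occurs and no $A_j^\pm$ does. Fix $t\le\tau$ and $x$. Apply Lemma 2 with
$$\kappa=e^{2(1-2\eta)k(x)},\qquad Y=Z^1_\kappa,\qquad a=(\gamma+\eta)\lambda .$$
Since $\gamma+\eta-\alpha(1-2\eta)\le1-\eta$, we can choose $\zeta$ with $\zeta(x)\le Ce^{(1-\eta)k(x)}$. Also $P_t|u(0)|(x)\le Ce^{\nu k(x)}$.

The mass bounds give $P_r|u(s)|(x)\le Cr^{-1/2}e^{\eta k(x)}$ for $s\le\tau$ and $r\le T$. Hence the term $\kappa|u|$ contributes at most $C\sqrt\kappa\,e^{\eta k(x)}=Ce^{(1-\eta)k(x)}$. The last term contributes at most $C\kappa^{-1}k(x)e^{k(x)}\le C$. Thus
$$|u(t,x)|\le Ce^{(1-\eta)k(x)}\le\tfrac12e^{k(x)}\qquad(t\le\tau),$$
and the level $1$ is not reached by time $\delta$.

It remains to bound $\mathbb P(\Omega_0\cap A_j^\pm)$. By symmetry we treat $A_j^+$.

**Step 2: removing the noise near zero.** Fix $j$. From now on write $k=k(j)$, and put
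$$J=(j-3k,j+3k),\qquad\kappa=e^{16\nu k},\qquad z=Z^0_\kappa .$$
On $J$ we have $k(x)\le2k$. By Lemma 2(a) and $\alpha>\frac38$, on $\Omega_0$ we have $|z|\le Ce^{(2-8\alpha)\nu k}<1$ on $J$. Let $\tau_j$ be the minimum of $\tau$ and the first time that $\sup_J|z|=1$. Then $\tau_j=\tau$ on $\Omega_0$. We work on $[0,\tau_j]\times J$.

The process $v=u-z$ satisfies
$$dv=(\tfrac12v''+B+\kappa z)\,dt+g\,dW,\qquad g=\sqrt\varepsilon S1_{\{|u|>2\}} .$$
Where $|u|>2$ we have $1+|u|\le3|v|$, so Lemma 3 applies. Put $w=v_+$. Where $v\ge0$ we have $-1\le u\le w+1$, so
$$F:=(B+\kappa z)_+1_{\{v\ge0\}}\le Ckw+2\kappa. \tag{5}$$

Let $\chi$ be a cutoff of $J$, and put
$$\varphi=\chi e^{-\omega(x-j)},\qquad\rho=\varphi w,\qquad\Gamma=\varphi g1_{\{v>0\}}.$$
Since $w\le e^{2k}+1$,
$$(|\varphi'|+|\varphi''|)\,w\le C\rho+Ce^{-k}1_J. \tag{6}$$
Initially $|\rho(0)|_1\le Ce^{2\nu k}\le\kappa$. On $\Omega_0\cap A_j^+$,
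$$\int_j^{j+1}\rho(t,y)\,dy\ge e^{\eta k}/20\quad\text{for some }t\le\tau_j. \tag{7}$$

**Step 3: a linear functional.** By (3), (5) and (6), the process $X=\kappa+|\rho|_1$ satisfies $dX\le CkX\,dt+dM$ with $M$ a martingale. So $e^{-Ckt}X$, stopped at $\tau_j$, is a nonnegative supermartingale. If $C\delta_L\le\eta/4$, the maximal inequality and (7) give
$$\mathbb P(\Omega_0\cap A_j^+)\le40\,e^{(16\nu+C\delta-\eta)k}\le e^{-\eta k/2}. \tag{8}$$

**Step 4: a quadratic functional.** Suppose that $u$ is critical and $k\le L/\varepsilon$. By (S) there is $C_1\ge1$, depending only on $C_0$, such that
$$|\Gamma|_2^2\le C_1\varepsilon k^{3/2}|\rho|_2^2. \tag{9}$$
Define
$$q=\frac L{\varepsilon k}\ge1,\qquad m=C_1L\sqrt k,\qquad\Psi(x)=e^{-m|x|},$$
$$U=\Psi*\rho,\qquad Q=\kappa^2+\langle U,\rho\rangle .$$
The function $U$ is nonnegative and $C^2$, and
$$U''=m^2U-2m\rho,\qquad|U'|\le mU,\qquad|U|_\infty^2\le\langle U,\rho\rangle\le Q. \tag{10}$$
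The bound on $|U|_\infty$ is Cauchy–Schwarz for the positive definite kernel $\Psi(x-y)$, with $\Psi(0)=1$.

We claim that
$$dQ\le\big(\langle w,(\varphi U)''\rangle+2\langle F,\varphi U\rangle+|\Gamma|_2^2\big)dt+2\int U\Gamma\,W(dt,dx). \tag{11}$$
To prove this, apply (3) with $\psi=\varphi\,\varrho_n(x-\cdot)$. It shows that $R_n(x)=(\varrho_n*\rho)(x)$ is a nonnegative semimartingale. In the product rule for $R_n(x)R_n(y)$, the monotone terms from (3) have nonnegative multipliers, so they can be dropped.

Integrate the resulting inequality against $\Psi(x-y)\ge0$ and use the stochastic Fubini theorem. This gives (11) with $Q$, $U$ and $|\Gamma|_2^2$ replaced by
$$\kappa^2+\langle\Psi*R_n,R_n\rangle,\qquad\varrho_n*\varrho_n*U,\qquad(\varrho_n*\varrho_n*\Psi)(0)\,|\Gamma|_2^2 .$$
Since $\varrho_n*\varrho_n*U\to U$ boundedly in $C^2$, (11) follows.

By (6) and (10),
$$\langle w,(\varphi U)''\rangle=\langle U'',\rho\rangle+2\langle U',\varphi'w\rangle+\langle U,\varphi''w\rangle\le Cm^2Q-2m|\rho|_2^2 .$$
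By (5), (10) and $\kappa\le Q^{1/2}$, we have $\langle F,\varphi U\rangle\le CkQ$. The quadratic variation of $Q$ grows at rate at most $4Q|\Gamma|_2^2$. Itô's formula now gives
$$dQ^q\le qQ^{q-1}\big(CL^2k\,Q-2m|\rho|_2^2+(2q-1)|\Gamma|_2^2\big)dt+dM .$$
By (9) and the choice of $q$ and $m$, we have $q|\Gamma|_2^2\le m|\rho|_2^2$. Hence $e^{-CqL^2kt}Q^q$, stopped at $\tau_j$, is a supermartingale.

Initially $Q(0)\le2\kappa^2$. Splitting $[j,j+1]$ into $\lceil m\rceil$ equal intervals and using Cauchy–Schwarz gives
$$Q\ge\frac1{e\lceil m\rceil}\Big(\int_j^{j+1}\rho\Big)^2 .$$
Choose $\delta_L$ so that also $CL^2\delta_L\le\eta/4$. By (7) and the maximal inequality,
$$\mathbb P(\Omega_0\cap A_j^+)\le\big(Cm\,e^{(32\nu+\eta/4-2\eta)k}\big)^q\le e^{-\eta kq}=e^{-\eta L/\varepsilon}. \tag{12}$$

**Step 5: summation.** In the general case, sum (8) over $j$ and both signs, and add (4).

In the critical case, use (8) when $k(j)>L/\varepsilon$ and (12) otherwise. Either bound is at most $e^{-\eta k(j)/4-\eta L/(4\varepsilon)}$. Since $\sum_je^{-\eta k(j)/4}\le C_\lambda e^{-\eta k_0/4}$, the claim follows for large $k_0$. ∎

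A family $(u^\varepsilon)$ is *exponentially tight* if for each $R$ there is a compact set $\mathcal K\subset\mathcal E$ with $\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(u^\varepsilon\notin\mathcal K)\le-R$.

**Proposition 5.** Fix $u_0\in C_{tem}$, and consider admissible processes starting from $u_0$ with common constants in (G).

- (a) For each $\lambda>0$ there are $c,K_0>0$ such that $\mathbb P([u-Pu_0]_\lambda>K)\le K^{-c}$ for $K\ge K_0$. In particular, the laws of all these processes form a tight set on $\mathcal E$.
- (b) A family $(u^\varepsilon)$ of such processes is exponentially tight if
$$\lim_{K\to\infty}\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(\|u^\varepsilon\|_\lambda>K)=-\infty\quad\text{for all }\lambda>0. \tag{13}$$
- (c) Critical families satisfy (13).

*Proof.* It suffices to treat $\lambda\le\frac14$. Given $L$, split $[0,T]$ into $n\ge T/\delta_L$ equal intervals. On the $i$th interval, $1\le i\le n$, apply Proposition 4 with the function $\nu^{n-i}k(x)$, conditionally on success in the earlier intervals. For large $k_0$ we have $|u_0|\le e^{\nu^nk}$, so the induction starts. Therefore
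$$\mathbb P(\|u\|_\lambda>e^{k_0})\le n\,e^{-\eta\nu^nk_0/8}. \tag{14}$$
In the critical case there is an extra factor $e^{-\eta L/(4\varepsilon)}$. Since $L$ is arbitrary, (c) follows.

Next put $\lambda'=\lambda/(2m_0)$, and stop when $\|u(t)\|_{\lambda'}$ reaches $K\ge1$. Before that time, $|B|+|S|\le CK^{m_0}e^{\lambda|x|/2}$. By Lemma 1,
$$\mathbb P\big([u-Pu_0]_\lambda>CK^{m_0}(1+r)\big)\le\mathbb P(\|u\|_{\lambda'}\ge K)+Ce^{-r^2/(C\varepsilon)}. \tag{15}$$
Taking $r=K$ and using (14) gives the tail bound in (a). By Arzelà–Ascoli, the sets
$$\{f:\ f(0)=u_0,\ [f-Pu_0]_{1/i}\le K_i\text{ for all }i\ge1\}$$
are compact in $\mathcal E$. This gives tightness.

Now assume (13). By (15), for each $R$ and $i$ there is $K_i$ with
$$\mathbb P([u^\varepsilon-Pu_0]_{1/i}>K_i)\le e^{-(R+i)/\varepsilon}$$
for small $\varepsilon$. By (a), we can enlarge $K_i$ so that this holds for all $\varepsilon\le1$. Summing over $i$ proves (b). ∎

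## 4. Well-posedness

**Lemma 6 (local comparison).** Assume (Lb), and let $\sigma$ be locally Lipschitz. There is $A>1$ such that the following holds for all large $\mu$, uniformly in $\varepsilon$.

Let $J=(-A\mu,A\mu)$, and let $\tau\le T$ be a stopping time. Let $u,\tilde u$ be continuous and adapted. Suppose that on $(0,\tau]\times J$ they solve the equation in (1) with the same noise and satisfy $|u|,|\tilde u|\le e^\mu$. If $u(0)\le\tilde u(0)$ on $J$, then
$$\mathbb P\Big(\sup_{t\le\tau}\int_{|x|\le\mu/2}(u-\tilde u)_+\,dx>e^{-\mu^2/4}\Big)\le e^{-\mu^2/8}.$$

*Proof.* Lemma 3 applies to $v=u-\tilde u$, because $\sigma$ is Lipschitz on $[-e^\mu,e^\mu]$. Put $w=v_+$. For $a\ge0$ we have $w\log_+(1/w)\le aw+e^{-a}$. Hence
$$(b(u)-b(\tilde u))_+1_{\{v\ge0\}}\le C(\mu^2+a)w+Ce^{-a}.$$
Let $\chi$ be a cutoff of $J$, and put $X=\langle w,\chi e^{-\mu\omega}\rangle$. By (3),
$$dX\le\big[C_2(\mu^2+a)X+Ce^{-a}+C\mu^2e^{2\mu-A\mu^2}\big]dt+dM,$$
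with constants independent of $A$, $a$ and $\mu$.

Take $a(t)=\mu^2e^{2C_2(T-t)}$ and $A=e^{2C_2T}+1$. Then $d(e^aX)\le C\,dt+e^a\,dM$. So $e^aX+C(T-t)$, stopped at $\tau$, is a nonnegative supermartingale starting at $CT$. On the event in the statement it exceeds
$$e^{\mu^2-\mu(1+\mu/2)-\mu^2/4}=e^{\mu^2/4-\mu}.$$
The maximal inequality finishes the proof. ∎

**Proof of Theorem 4.** Let $b_n,\sigma_n$ interpolate $b,\sigma$ linearly on the grid $n^{-1}\mathbb Z\cap[-n,n]$, and extend them by constants. They are Lipschitz, converge locally uniformly, and satisfy (G) with common constants. For Lipschitz coefficients, (1) has a solution in $\mathcal E$ [Sh, Theorem 2.2].

By Proposition 5(a), the laws of these solutions are tight. Under any limit law, for each $\psi\in C_c^\infty$, the process
$$\langle u(t)-u_0,\psi\rangle-\int_0^t\big(\tfrac12\langle u,\psi''\rangle+\langle b(u),\psi\rangle\big)ds$$
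is a continuous local martingale with quadratic variation $\varepsilon\int_0^t\langle\sigma(u)^2,\psi^2\rangle ds$. The usual representation by a white noise on an extended probability space gives a solution.

For uniqueness, let $u,\tilde u$ have the same data and noise. Let $\tau$ be the first time that $|u|\vee|\tilde u|$ reaches $e^\mu$ on $[-A\mu,A\mu]$, capped at $T$. On that interval $|u|\le\|u\|_{1/(2A)}e^{\mu/2}$, and likewise for $\tilde u$. So $\mathbb P(\tau<T)\to0$ as $\mu\to\infty$.

Lemma 6 now gives $u\le\tilde u$, and symmetry gives $u=\tilde u$. Weak existence and pathwise uniqueness imply strong existence and uniqueness in law, by the Yamada–Watanabe theorem [K]. ∎

## 5. The skeleton equation

For $K>0$ let $b_K,\sigma_K$ be $b,\sigma$ composed with the projection onto $[-K,K]$.

**Lemma 7.** Assume (O). For all $M_0,N>0$ there is $K_*>M_0$ with the following property. If $f\in\mathcal E$ solves (2) with coefficients $b_K,\sigma_K$ for some $K$, and $|f(0)|\le M_0$ and $|h|_2\le N$, then $\sup|f|<K_*$.

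*Proof.* The truncated coefficients are bounded. By the mild formula, the running supremum of $|f|$ is finite and continuous.

Fix an integer $n_0\ge1$ with $e^{n_0}>M_0$, and suppose the running supremum reaches $e^{n_1}$. Let $t_n$ be the first time it equals $e^n$. For $n_0<n\le n_1$ put
$$\delta_n=t_n-t_{n-1},\qquad N_n^2=\int_{t_{n-1}}^{t_n}|h(t)|_2^2\,dt .$$
On $[t_{n-1},t_n]$, Cauchy–Schwarz bounds $Y=\int_{t_{n-1}}^tP_{t-s}[\sigma_K(f)h]\,ds$ by $Ce^ns_n\delta_n^{1/4}N_n$. Lemma 2(b), with $\kappa=a=0$, gives
$$e^n\le e^{n-1}+Ce^n\big(n\delta_n+s_n\delta_n^{1/4}N_n\big),$$
where $C$ does not depend on $K$. Since $\delta_n^{1/3}N_n^{4/3}\le\delta_n+N_n^2$, it follows that $\min(n^{-1},s_n^{-4/3})\le C(\delta_n+N_n^2)$. Hence
$$\sum_{n_0<n\le n_1}\min(n^{-1},s_n^{-4/3})\le C(T+N^2).$$
By (O) and Cauchy condensation, $\sum_i\min(1,2^is_{2^i}^{-4/3})=\infty$. Condensation again shows that the full series on the left diverges. So $n_1$ is bounded. ∎

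**Lemma 8.** For each $h\in L^2$, equation (2) has at most one solution in $\mathcal E$ in either of these cases:

1. (Lb) and (Ls) hold.
2. $u_0$ is bounded, (O) holds, and (Lb) and (Ls) hold locally.

*Proof.* In case 1, let $f,\tilde f$ be two solutions.

In case 2, take $K=K_*$ from Lemma 7. The map $f\mapsto Pu_0+\mathcal G(b_K(f)+\sigma_K(f)h)$ is continuous on $\mathcal E$, with range in a compact convex set. It has a fixed point $\tilde f$ by the Schauder–Tychonoff theorem. By Lemma 7, $|\tilde f|<K$, so $\tilde f$ solves (2). Let $f$ be any solution.

Put $D=f-\tilde f$. We claim that for an unbounded set of $\mu$, wherever $|f|,|\tilde f|\le e^\mu$,
$$\begin{aligned}\operatorname{sgn}(D)\big(b(f)-b(\tilde f)\big)&\le C\mu^2\big(|D|+e^{-\mu^2}\big),\\ |\sigma(f)-\sigma(\tilde f)|&\le C\mu^{3/2}\big(|D|+e^{-\mu^2}\big).\end{aligned} \tag{16}$$
In case 1 this follows from the inequality $x\log_+^\theta(1/x)\le\mu^{2\theta}(x+e^{-\mu^2})$, valid for $\mu\ge1$ and $\theta\in\{\frac34,1\}$.

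In case 2 the same argument applies where $|f|\le2K+1$. Elsewhere $\operatorname{sgn}D=\operatorname{sgn}f$ and $1+|f|\le2|D|$. For integer $\mu$, the left sides of (16) are then at most $C\mu|D|$ and $Cs_\mu|D|$. By (O), $s_\mu\le\mu^{3/2}$ for infinitely many $\mu$. This proves the claim.

For large $\mu$ we have $|f|,|\tilde f|\le e^\mu$ on $(-2\mu,2\mu)$. Let $\chi$ be a cutoff of this interval, and put
$$\varphi=\chi e^{-\mu\omega},\qquad X=|\varphi D|_2^2+e^{-2\mu^2}.$$
Since $\mathcal LD\in L^2_{loc}$ and $D(0)=0$, parabolic regularity justifies the energy identity
$$\frac{dX}{dt}=-|(\varphi D)'|_2^2+|\varphi'D|_2^2+2\big\langle\varphi^2D,\ b(f)-b(\tilde f)+(\sigma(f)-\sigma(\tilde f))h\big\rangle .$$
The second term and the drift term are at most $C\mu^2X$. By (16), the bound $|\varphi D|_\infty^2\le|\varphi D|_2|(\varphi D)'|_2$ and Young's inequality, the control term is at most
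$$C\mu^{3/2}|h(t)|_2\,X^{3/4}|(\varphi D)'|_2^{1/2}\le|(\varphi D)'|_2^2+C\mu^2|h(t)|_2^{4/3}X .$$
Thus $dX/dt\le C_3\mu^2(1+|h(t)|_2^{4/3})X$, with $C_3$ independent of $\mu$.

Split $[0,T]$ into finitely many intervals on which $C_3\int(1+|h(t)|_2^{4/3})\,dt\le1$. If $D=0$ at the start of one of them, then $X\le e^{-\mu^2}$ throughout it. For each fixed $R$,
$$\int_{|x|\le R}D^2\,dx\le e^{2\mu(R+1)-\mu^2}\to0\qquad(\mu\to\infty).$$
So $D=0$ on that interval. Induction completes the proof. ∎

## 6. Proofs of Theorems 1 and 2

For a predictable $h$ with $|h|_2\le N$, define
$$\frac{d\mathbb P^\varepsilon}{d\mathbb P}=\exp\Big(\varepsilon^{-1/2}\iint h\,dW-\frac{|h|_2^2}{2\varepsilon}\Big).$$
By Girsanov's theorem, $dW^\varepsilon=dW-\varepsilon^{-1/2}h\,dt\,dx$ is a white noise under $\mathbb P^\varepsilon$. The density has second moment at most $e^{N^2/\varepsilon}$. So for every event $E$,
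$$\mathbb P^\varepsilon(E)^2\le e^{N^2/\varepsilon}\,\mathbb P(E). \tag{17}$$

**Proposition 9.** The function $I$ is lower semicontinuous. An exponentially tight family of solutions satisfies the upper bound with $I$. If also (2) has at most one solution for each $h$, then the family satisfies the lower bound and $I$ has compact level sets.

*Proof.* For $\psi\in C_c^\infty((0,T)\times\mathbb R)$, define continuous functionals on $\mathcal E$ by
$$\Phi(f,\psi)=-\iint\big[f(\partial_t\psi+\tfrac12\psi'')+b(f)\psi\big],\qquad H(f,\psi)=\Phi(f,\psi)-\tfrac12|\sigma(f)\psi|_2^2 .$$
If $f(0)=u_0$, then $I(f)=\sup_\psi H(f,\psi)$. The inequality "$\ge$" is immediate. Conversely, if the supremum is $a<\infty$, scaling $\psi$ gives $|\Phi(f,\psi)|\le\sqrt{2a}\,|\sigma(f)\psi|_2$. The Riesz theorem then provides a control with $|h|_2^2\le2a$. In particular, $I$ is lower semicontinuous.

*Upper bound.* Since $\Phi(u^\varepsilon,\psi)=\sqrt\varepsilon\iint\sigma(u^\varepsilon)\psi\,dW$, we have $\mathbb Ee^{H(u^\varepsilon,\psi)/\varepsilon}\le1$. Thus, whenever $a<I(f)$, the point $f$ has an open neighbourhood of probability at most $e^{-a/\varepsilon}$. Take $\{H(\cdot,\psi)>a\}$ for a suitable $\psi$ if $f(0)=u_0$, and the set of paths not starting at $u_0$ otherwise. Finite covers give the upper bound on compact sets. Exponential tightness extends it to closed sets.

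*Lower bound.* Let $f$ solve (2) with a deterministic control $h$, and let $O$ be an open set containing $f$. By (17) and exponential tightness, there is a compact set $\mathcal K$ of paths starting at $u_0$ with $\mathbb P^\varepsilon(u^\varepsilon\in\mathcal K)\to1$. Put
$$\Delta_\psi(g)=\Phi(g,\psi)-\iint\sigma(g)h\psi .$$
Then $\Delta_\psi(u^\varepsilon)=\sqrt\varepsilon\iint\sigma(u^\varepsilon)\psi\,dW^\varepsilon$. This tends to $0$ in $\mathbb P^\varepsilon$-probability, because its quadratic variation is $O(\varepsilon)$ on $\{u^\varepsilon\in\mathcal K\}$.

By uniqueness, no element of the compact set $\mathcal K\setminus O$ solves (2). So there are finitely many $\psi_i$ and $c>0$ with $\max_i|\Delta_{\psi_i}|\ge c$ on that set. Hence $\mathbb P^\varepsilon(u^\varepsilon\in O)\to1$. Reversing the change of measure and using Chebyshev's inequality for $\iint h\,dW^\varepsilon$ gives
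$$\mathbb P(u^\varepsilon\in O)\ge\exp\Big(-\frac{|h|_2^2}{2\varepsilon}-\frac{2|h|_2}{\sqrt\varepsilon}\Big)\Big(\mathbb P^\varepsilon(u^\varepsilon\in O)-\frac14\Big).$$
This proves the lower bound.

Finally, apply the lower bound to the complements of the compact sets given by exponential tightness. It shows that each level set of $I$ lies in one of them. Being closed, the level set is compact. ∎

**Proof of Theorem 1.** Under (S), solutions are critical processes. They are exponentially tight by Proposition 5. Apply Lemma 8 and Proposition 9, recalling that (S) implies (O). ∎

**Proof of Theorem 2.** By Propositions 5 and 9 and Lemma 8, it suffices to prove (13). Fix $N>0$ and $\lambda\le1/(2A)$, with $A$ from Lemma 6. Take $M_0>|u_0|_\infty$, and let $K=K_*$ be given by Lemma 7.

The coefficients $b_K,\sigma_K$ satisfy (G), (S) and (Lb), and $\sigma_K$ is Lipschitz. For (Lb), use that $x(1+\log_+(1/x))$ is nondecreasing. By Theorem 4, the truncated equation has solutions $u^\pm$ with constant data $\pm M_0$, driven by the same noise as $u=u^\varepsilon$. By uniqueness in law, the law of each is invariant under spatial shifts.

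Propositions 5 and 9 give the upper bound for $u^\pm$. By Lemma 7, their rate functions are at least $N^2/2$ on the closed set $\{\max_{[0,T]\times[0,1]}|f|\ge K\}$. Put $\mu=\varepsilon^{-2}$ and $J=[-A\mu,A\mu]$. A union bound over $O(\varepsilon^{-2})$ unit intervals gives
$$\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P\Big(\max_{[0,T]\times J}|u^\pm|\ge K\Big)\le-N^2/2. \tag{18}$$

Let $y=u-Pu_0$. By Proposition 5(a), outside an event of probability at most $e^{-c\mu}$,
$$[y]_\lambda\le e^{\lambda\mu/4}. \tag{19}$$
For small $\varepsilon$, (19) implies that $|u|<e^\mu$ on $[0,T]\times J$, and that $y$ has $\alpha$-Hölder constant at most $e^\mu$ there.

Stop when, on $J$, either $|u|$ reaches $e^\mu$ or one of $|u^\pm|$ reaches $K$. Until then, all three processes solve the untruncated equation on $J$. Apply Lemma 6 to the pairs $(u,u^+)$ and $(u^-,u)$. Outside the exceptional events above and one more of probability at most $2e^{-\mu^2/8}$,
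$$\sup_{t\le T}\int_{|x|\le\mu/2}(|u|-K)_+\,dx\le2e^{-\mu^2/4}. \tag{20}$$

Suppose that $|y(t,x)|>K+M_0+1$ at some point with $|x|\le\mu/2$. The Hölder bound then gives $|u(t,\cdot)|>K+\frac12$ on a subinterval of $[-\mu/2,\mu/2]$ of length $(2e^\mu)^{-1/\alpha}$. This contradicts (20) for large $\mu$. So $|y|\le K+M_0+1$ for $|x|\le\mu/2$. For $|x|>\mu/2$, (19) gives $|y|\le T^{\alpha/2}e^{2\lambda|x|}$.

Thus $\|u\|_{2\lambda}\le K+2M_0+1+T^{\alpha/2}$ outside the exceptional events. By (18) and $\varepsilon\mu\to\infty$, their total probability $\pi_\varepsilon$ satisfies $\limsup\varepsilon\log\pi_\varepsilon\le-N^2/2$. Since $N$ is arbitrary and $\lambda$ can be arbitrarily small, (13) follows. ∎

## 7. Proof of Theorem 3

**Lemma 10.** Let $b=0$, and let $0\le n_0<n_1$ be integers with $\underline s_{n_0}>0$. Suppose that $Pu_0\ge2e^{n_0}$ on $V=[0,T]\times[x_0-\sqrt T,x_0+\sqrt T]$. Put $\Sigma=\sum_{n_0\le n<n_1}\underline s_n^{-4/3}$. Then
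$$\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P\big(u^\varepsilon(T,x_0)\ge e^{n_1}\big)\ge-128e^2\,T^{-1/2}\,\Sigma^{3/2}.$$

*Proof.* Partition $[0,T]$ into consecutive intervals $T_n$, $n_0\le n<n_1$, of lengths $\delta_n=T\underline s_n^{-4/3}/\Sigma$. These lengths are nonincreasing. Put
$$V_n=T_n\times[x_0-\sqrt{\delta_n},x_0+\sqrt{\delta_n}],\qquad g=\sum_n\frac{8e^{n+1}}{\delta_n}1_{V_n},\qquad f=Pu_0+\mathcal Gg .$$
We use the elementary bound
$$P_r1_{[-a,a]}(x)\ge\tfrac14\qquad\text{for }|x|\le a,\ r\le2a^2. \tag{21}$$
It shows that the source on $V_n$ contributes at least $2e^{n+1}$ to $f$ on $V_{n+1}$. Hence $f\ge2e^n$ on every $V_n$. In the same way, $f(T,x_0)\ge2e^{n_1}$.

Define the predictable control $h=g/\sigma(u^\varepsilon)$ where $g\ne0$ and $|u^\varepsilon-f|\le1$, and $h=0$ elsewhere. At points of $V_n$ where $|u^\varepsilon-f|\le1$, we have $u^\varepsilon\ge e^n$ and so $|\sigma(u^\varepsilon)|\ge\underline s_ne^n$. Therefore
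$$|h|_2^2\le128e^2\sum_n\delta_n^{-1/2}\underline s_n^{-2}=128e^2\,T^{-1/2}\Sigma^{3/2}=:N^2 .$$
Under the corresponding measure $\mathbb P^\varepsilon$,
$$u^\varepsilon=Pu_0+\mathcal G\big(g1_{\{|u^\varepsilon-f|\le1\}}\big)+\sqrt\varepsilon Z^\varepsilon,$$
where $Z^\varepsilon$ is the stochastic convolution of $\sigma(u^\varepsilon)$ against $W^\varepsilon$. The drift is bounded, so $u^\varepsilon$ is admissible with constants independent of $\varepsilon$. By Proposition 5(a), stopping and Lemma 1,
$$\mathbb P^\varepsilon\big(\sup\nolimits_V|\sqrt\varepsilon Z^\varepsilon|\le\tfrac12\big)\to1 .$$

Until the first time that $|u^\varepsilon-f|$ reaches $1$ on $V$, we have $u^\varepsilon-f=\sqrt\varepsilon Z^\varepsilon$. On the event above, that time therefore never comes. So $\mathbb P^\varepsilon(u^\varepsilon(T,x_0)\ge e^{n_1})\to1$, and (17) finishes the proof. ∎

**Proof of (a).** Let $u_0$ be a constant at least $2e^{n_0}$, and take $x_0=0$. The sum $\Sigma$ stays bounded as $n_1\to\infty$. Lemma 10 gives $\Xi>-\infty$.

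**Proof of (b).** Choose integers $j_i\uparrow\infty$, $i\ge2$, with $i\,j_i\,\underline s_{j_i}^{-4/3}\le1/i$. Put $x_i=ij_i$ and
$$u_0(x)=\max_{i\ge2}\ 8e^{j_i}\Big(1-\operatorname{dist}\big(x,[x_i-\sqrt T,x_i+\sqrt T]\big)\Big)_+ .$$
Since $j_i=o(x_i)$, we have $u_0\in C_{tem}$. By (21), Lemma 10 applies with $x_0=x_i$, $n_0=j_i$ and $n_1=x_i$, and then $\Sigma\le1/i$. The event $u^\varepsilon(T,x_i)\ge e^{x_i}$ implies $\|u^\varepsilon\|_{1/2}\ge e^{x_i/2}$. Letting $i\to\infty$ gives $\Xi=0$.

**Failure of the LDP.** The level sets of a good rate function are bounded in $\|\cdot\|_{1/2}$. The upper bound with such a function would therefore force $\Xi=-\infty$.

It remains to show that the upper bound with $I$ fails. On the event $\{I(u^\varepsilon)<\infty\}$, each process $\langle u^\varepsilon(t),\psi\rangle$ is absolutely continuous, so its quadratic variation vanishes. Almost surely on this event, it follows that $\sigma(u^\varepsilon)\equiv0$ and hence $u^\varepsilon=Pu_0$.

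Fix $R>-\Xi$. For integers $i>\|Pu_0\|_{1/2}$, choose $\varepsilon_i\downarrow0$ with $\mathbb P(\|u^{\varepsilon_i}\|_{1/2}\ge i)\ge e^{-R/\varepsilon_i}$. By the previous paragraph and inner regularity, there are compact sets
$$\mathcal K_i\subset\{f:\ \|f\|_{1/2}\ge i,\ I(f)=\infty\}\quad\text{with}\quad\mathbb P(u^{\varepsilon_i}\in\mathcal K_i)\ge\tfrac12e^{-R/\varepsilon_i}.$$
The family $(\mathcal K_i)$ is locally finite, so its union $\mathcal F$ is closed. We have $\inf_{\mathcal F}I=\infty$, while $\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(u^\varepsilon\in\mathcal F)\ge-R$. ∎

## References

- [CF] H. Crauel, F. Flandoli, *Attractors for random dynamical systems*, Probab. Theory Related Fields 100 (1994).
- [CFHS] L. Chen, M. Foondun, J. Huang, M. Salins, *Global solution for superlinear stochastic heat equation on $\mathbb R^d$ under Osgood-type conditions*, Nonlinearity 38 (2025).
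- [CR] S. Cerrai, M. Röckner, *Large deviations for stochastic reaction-diffusion systems with multiplicative noise and non-Lipschitz reaction term*, Ann. Probab. 32 (2004).
- [DG] D. Dawson, J. Gärtner, *Large deviations from the McKean–Vlasov limit for weakly interacting diffusions*, Stochastics 20 (1987).
- [DKZ] R. Dalang, D. Khoshnevisan, T. Zhang, *Global solutions to stochastic reaction-diffusion equations with super-linear drift and multiplicative noise*, Ann. Probab. 47 (2019).
- [DP] C. Donati-Martin, É. Pardoux, *White noise driven SPDEs with reflection*, Probab. Theory Related Fields 95 (1993).
- [FKN] M. Foondun, D. Khoshnevisan, E. Nualart, *On the well-posedness of SPDEs with locally Lipschitz coefficients*, arXiv:2411.09381.
- [K] T. Kurtz, *Weak and strong solutions of general stochastic models*, Electron. Commun. Probab. 19 (2014).
- [LSZ] Y. Li, S. Shang, J. Zhai, *Large deviation principle for stochastic reaction-diffusion equations with super-linear drift on $\mathbb R$ driven by space-time white noise*, arXiv:2307.14554.
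- [M1] C. Mueller, *Long time existence for the heat equation with a noise term*, Probab. Theory Related Fields 90 (1991).
- [M2] C. Mueller, *The critical parameter for the heat equation with a noise term to blow up in finite time*, Ann. Probab. 28 (2000).
- [Sa1] M. Salins, *Systems of small-noise stochastic reaction-diffusion equations satisfy a large deviations principle that is uniform over all initial data*, Stochastic Process. Appl. 142 (2021).
- [Sa2] M. Salins, *Global solutions to the stochastic heat equation with superlinear accretive reaction term and polynomially growing multiplicative noise*, arXiv:2409.15527.
- [Sa3] M. Salins, *Existence and uniqueness of global solutions to the stochastic heat equation with super-linear drift on an unbounded spatial domain*, arXiv:2106.13221.
- [Sh] T. Shiga, *Two contrasting properties of solutions for one-dimensional stochastic partial differential equations*, Canad. J. Math. 46 (1994).
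- [ST] M. Salins, E. Theewis, *Uniform large deviation principles for the stochastic heat equation over unbounded sets of initial data*, arXiv:2608.19753.
- [SZ] S. Shang, T. Zhang, *Global well-posedness to stochastic reaction-diffusion equations on the real line $\mathbb R$ with superlinear drifts driven by multiplicative space-time white noise*, arXiv:2106.02879.
- [SZZ] S. Shang, J. Zhai, T. Zhang, *Ergodicity of stochastic reaction-diffusion equations on unbounded domains driven by space-time white noise*, arXiv:2606.26619.
- [W] B. Wang, *Uniform large deviation principles of fractional reaction-diffusion equations driven by superlinear multiplicative noise on $\mathbb R^n$*, arXiv:2406.08722.
- [ZQ] B. Zhang, B. Qian, *Large deviation principles for SPDEs with locally Lipschitz coefficients*, arXiv:2606.01742.
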